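# A Fitting Lemma for ℤ/2-graded modules in positive and mixed characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eisenbud and Weyman computed, in characteristic 0, the annihilator of the generic ℤ/2-graded module with $d$ even and $e$ odd generators. We define their Fitting ideals over ℤ and prove that they bound the annihilator from both sides over every skew-commutative ring. In the generic case the annihilator equals the Fitting ideal whenever $de=0$ or $(d+e)!$ is invertible. This range is sharp: in every other characteristic the equality fails as soon as there are at least $d$ even and $e$ odd relations. In the same range the generic kernel has a linear resolution, which proves a corrected form of the conjecture of Eisenbud and Weyman on the resolution of the generic module.

## Introduction.

Let $M$ be a module over a commutative ring, presented by a matrix with $d$ rows. Fitting [1936] proved that the ideal of $d\times d$ minors lies between $(\operatorname{ann}M)^d$ and $\operatorname{ann}M$. For a matrix of indeterminates it equals $\operatorname{ann}M$. Neither statement depends on the characteristic. Eisenbud and Weyman [2002] found the ℤ/2-graded analogue over ℚ, and showed by examples that it can fail in characteristic $p$. We determine the characteristics in which it holds.

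Our rings are ℤ/2-graded and skew-commutative: even elements are central and odd elements have square zero. We use right modules, and write a homogeneous map of free modules as
$$\phi=\begin{pmatrix}X&A\\ B&Y\end{pmatrix}:R^{m|n}\longrightarrow R^{d|e},$$
with $X,Y$ even and $A,B$ odd. We say that $\phi$ has size $(d|e)\times(m|n)$. The *parity shift* exchanges $d$ with $e$, $m$ with $n$, $X$ with $Y$ and $A$ with $B$. It leaves the annihilator of the cokernel unchanged. Put
$$N=N(d,e)=de+d+e .$$

For a matrix $\binom XB$ of size $(s|t)\times(s+1|0)$ and a matrix $\binom AY$ of size $(s|t)\times(0|t+1)$, set
$$\zeta_{s,t}=\det(x_{ik})_{i,k\le s}\prod_{j\le t,\ k\le s+1}b_{jk},
\qquad
\zeta'_{s,t}=\det(y_{jk})_{j,k\le t}\prod_{i\le s,\ k\le t+1}a_{ik}.$$
These are the elements in Corollary 2a of Eisenbud and Weyman [2002]. For $s\le d$ and $t\le e$, let $F_{s,t}(\phi)\subset R$ be the ideal generated by the coefficients of the polynomials
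$$\zeta_{s,t}(g\phi h)\quad\text{and}\quad \zeta'_{s,t}(g\phi h'),$$
where $g,h,h'$ are homogeneous matrices of new indeterminates of the appropriate sizes. Thus $F_{0,0}(\phi)=R$. The *Fitting ideal* is $F(\phi)=F_{d,e}(\phi)$.

For a commutative ring $K$, let $S=S_K$ be the free skew-commutative $K$-algebra on the entries of the *generic* matrix $\Phi=(z_{ab})$ of size $(d|e)\times(m|n)$. Call $K$ *admissible* if $de=0$ or if $(d+e)!$ is a unit in $K$. Here is the main result.

**Theorem 1.**

**a)** *Let $R$ be any skew-commutative ring and let $\mathfrak a=\operatorname{ann}\operatorname{coker}\phi$. Then*
$$\mathfrak a^{N}\subset F(\phi)\subset\mathfrak a .$$
*More precisely, $\mathfrak a^{t+1}F_{s,t}(\phi)\subset F_{s+1,t}(\phi)$ if $s<d$, and $\mathfrak a^{s+1}F_{s,t}(\phi)\subset F_{s,t+1}(\phi)$ if $t<e$.*

**b)** *If $K$ is admissible, then $\operatorname{ann}\operatorname{coker}\Phi=F(\Phi)$ for all $m,n$. Both $\operatorname{coker}\Phi$ and $S/F(\Phi)$ are free $K$-modules.*

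**c)** *Let $K$ be a field that is not admissible, and let $m\ge d$, $n\ge e$. Then $\operatorname{ann}\operatorname{coker}\Phi\ne F(\Phi)$. In fact the annihilator is not contained in the ideal generated by the image of $S_{\mathbb Z}\cap\operatorname{ann}\operatorname{coker}\Phi_{\mathbb Q}$.*

So for $de\neq0$ the theorem of Eisenbud and Weyman holds in characteristic $p$, for all $m$ and $n$, exactly when $p>d+e$. By c), no other integral form of their ideal would improve this range.

Part b) rests on the following result, in which the source of $\Phi$ is generated in degree 0.

**Theorem 2.** *Over an admissible field, $\ker\Phi$ and $\operatorname{ann}\operatorname{coker}\Phi$ are generated in degree $N$ and have linear free resolutions. Their Betti numbers do not depend on the field.*

The terms of the resulting resolution of $\operatorname{coker}\Phi$ are given in Section 6.

**Example 1.** Let $\Phi=\begin{pmatrix}x&a\\ b&y\end{pmatrix}$, so that $d=e=m=n=1$. Over any field of characteristic other than 2 the annihilator is generated by
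$$axy,\quad bxy,\quad x(xy+ab),\quad y(xy-ab).$$
These cubics lie in the annihilator by Proposition 5.1. By Theorem 2 there are four minimal generators, as over ℚ.

**Example 2.** Eisenbud and Weyman found by computer that the case $(d,e,m,n)=(1,p-1,2,0)$ is exceptional in characteristic $p$ for $p=3,5,7$, and they suggested that this holds for every prime. It does. Here the cokernel has generators $w_0,\dots,w_e$ and relations $w_0x_k+\sum_jw_jb_{jk}=0$ for $k=1,2$. Put
$$\Delta_j=x_1b_{j2}-x_2b_{j1},\qquad f=\Delta_1\cdots\Delta_e .$$
From $\sum_j w_j\Delta_j=0$ we get $w_jf=0$ for $j\ge1$.

Write $\prod_j(b_{j2}+\tau b_{j1})=\sum_ic_i\tau^i$. This product kills $w_0(x_2+\tau x_1)$, so $w_0(x_2c_i+x_1c_{i-1})=0$. Hence the $e+1$ terms of $f=\sum_ix_1^{e-i}(-x_2)^ic_i$ all act alike on $w_0$, and $w_0f=(e+1)w_0x_1^ec_0=0$. Thus $f$ is a nonzero element of the annihilator of degree $N-1$.

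**Small characteristics.** For fields that are not admissible we do not find generators of the annihilator. We have the bounds of Theorem 1a, and an exact formula for square matrices (Proposition 5.1). When $m<d$ or $n<e$, we do not decide in general which primes $p\le d+e$ are exceptional.

The case $d=n=0$ of the inclusion $F(\phi)\subset\mathfrak a$ is due to Green [1999]. The proof of Eisenbud and Weyman depends on the semisimplicity of $S_{\mathbb Q}$ as a representation, which is lost in characteristic $p$. The bound $p>d+e$ appears in the work of Coulembier, Etingof, Kleshchev and Ostrik [2022]. They show, for odd $p$ and $de\neq 0$, that it is necessary for permutations to span the endomorphisms of all tensor powers of $K^{d|e}$.

Our method is to bound the regularity of $\ker\Phi$ by cutting the space of matrices along the rank strata and treating each piece on a Grassmannian. This uses the geometric technique described in Weyman [2003], and it resembles the decomposition of equivariant modules in characteristic 0 by Sam and Snowden [2019]. The characteristic enters this bound only through an elementary lemma on weights. The elements used to prove Theorem 1c are among the invariants studied by Grishkov, Marko and Zubkov [2009].

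## 1. Representations of GL(d|e)

Write $V=K^{m|n}$ and $U^*=K^{d|e}$, so that $S=S(V\otimes U)$ and $\Phi:V\otimes S\to U^*\otimes S$. Put
$$Z=\ker\Phi,\qquad M=\operatorname{coker}\Phi .$$
The supergroup $GL(V)\times GL(U)$ acts on $S$, $Z$ and $M$.

The word *weight* refers to the diagonal torus of $GL(U)$. Thus $z_{ab}$ has weight $\varepsilon_a$, the space $V$ has weight 0, and the basis vector $w_a$ of $U^*$ has weight $-\varepsilon_a$. The *degree* of a weight $\gamma$ is $|\gamma|=\sum\gamma_a$. Weights of $GL(V)$ are called *column weights*.

We use the following facts over ℚ, from Berele and Regev [1987]. Let $S_\lambda$ be the ℤ/2-graded Schur functor, indexed so that $S_{(k)}$ is the symmetric power.

* $S=\bigoplus_\lambda S_\lambda V\otimes S_\lambda U$, and $S_\lambda U\neq0$ exactly when $\lambda_{d+1}\le e$.
* $\dim S_\lambda V$ is the number of semistandard tableaux of shape $\lambda$ in the ordered basis of $V$. Their rows and columns increase weakly, no odd letter repeats in a row, and no even letter repeats in a column.
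* If $\lambda=(e+\alpha_1,\dots,e+\alpha_d,\beta')$, where $\beta$ has at most $e$ parts and $\beta'$ is its conjugate, then
$$\operatorname{ch}S_\lambda U=s_\alpha(x_1,\dots,x_d)\,s_\beta(y_1,\dots,y_e)\prod_{a,b}(x_a+y_b).\tag{1}$$

Eisenbud and Weyman [2002, Corollary 1.3 and Theorem 1a] show that the ideal generated by the summand of $S$ indexed by $\lambda$ is the sum of those indexed by $\mu\supset\lambda$, and that
$$\operatorname{ann}M_{\mathbb Q}=\bigoplus_{\lambda\supset\Lambda}S_\lambda V\otimes S_\lambda U,\qquad \Lambda=((e+1)^d,e).\tag{2}$$
Their partitions are the conjugates of ours.

Now let $K$ be a field, and let $E\ne0$ be a finite-dimensional representation of $GL(d|e)$. The matrix unit $E_{ab}$ shifts weights by $\varepsilon_a-\varepsilon_b$. For $a$ even and $b$ odd, $E_{ab}E_{ba}+E_{ba}E_{ab}$ acts in weight $\gamma$ by $\gamma_a+\gamma_b$. The next lemma uses Serganova's odd reflections; see Brundan and Kujawa [2003].

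**Lemma 1.1.** *Suppose that $\operatorname{char}K\neq2$, and that $\gamma_a+\gamma_b\neq0$ in $K$ for every weight $\gamma$ of $E$, every even $a$ and every odd $b$. Then $E$ has weights $\gamma$ and $\gamma^*$ with $\gamma^*_a=\gamma_a-e$ for all even $a$ and $\gamma_b^*=\gamma_b+d$ for all odd $b$.*

*Proof.* Given an ordering of the indices, call a nonzero weight vector $v$ *highest* if $E_{xy}v=0$ whenever $x$ precedes $y$. A vector of lexicographically largest weight is highest.

Suppose that $v$ is highest of weight $\gamma$, and that an even $a$ immediately precedes an odd $b$. Then $v'=E_{ba}v$ is nonzero, since $E_{ab}v'=(\gamma_a+\gamma_b)v$. We have $E_{ba}v'=0$. If $x$ precedes $y$ and $(x,y)\neq(a,b)$, then
$$E_{xy}v'=\delta_{yb}E_{xa}v\pm\delta_{xa}E_{by}v=0 .$$
So $v'$ is highest for the ordering with $a$ and $b$ exchanged. Start with the even indices first, and make the $de$ exchanges that put them last. ∎

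**Lemma 1.2.** *Let $u,v$ be integers with $u+v\ge d+e$ and $(u+v)!\ne0$ in $K$. Suppose that all weights of $E$ satisfy $\gamma_a\le u$ for even $a$ and $\gamma_b\le v$ for odd $b$. Then $E$ has a weight of degree at most $du+ev-de$.*

*Proof.* We use induction on $d+e$. The case $de=0$ is trivial.

Suppose that some weight has $\gamma_a\le u-e$ for an even $a$. The weight spaces with this value of $\gamma_a$ form a representation of $GL(d-1|e)$. By induction one of them has degree at most
$$(u-e)+(d-1)u+ev-(d-1)e=du+ev-de .$$
The same argument applies if some weight has $\gamma_b\le v-d$ for an odd $b$.

Otherwise all weights satisfy $u-e<\gamma_a\le u$ and $v-d<\gamma_b\le v$, and so $0<\gamma_a+\gamma_b\le u+v$. Lemma 1.1 then gives two values of $\gamma_a$ that differ by $e$, a contradiction. ∎

## 2. Local cohomology of the generic kernel

We begin with two reductions, both valid over any $K$.

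First, we may enlarge $V$. Add columns to $\Phi$, and grade by the total column weight in the new columns. The degree 0 parts of the new $S$, $Z$ and $M$ are the old ones. Over a field the same holds for minimal resolutions.

Second, we may localize, as in Eisenbud and Weyman [2002, Lemma 2.3a].

**Lemma 2.1.** *Let $\Sigma$ be an $(r|s)\times(r|s)$ submatrix of $\Phi$. Over the localization $S[\Sigma^{-1}]$, the map $\Phi$ is the direct sum of $\Sigma$ and its Schur complement $\Phi'$. The entries of $\Phi'$ generate a generic ring $S'$, and $S[\Sigma^{-1}]=S'\otimes_KS''$, where $S''$ is the localized free algebra on the variables in the rows and columns of $\Sigma$. The localizations of $Z$ and $M$ are $Z'\otimes S''$ and $M'\otimes S''$, compatibly with weights, where $Z'=\ker\Phi'$ and $M'=\operatorname{coker}\Phi'$.*

*Proof.* Use row and column operations. Each entry of $\Phi'$ differs from the corresponding variable by an element of $S''$ of the same weight. ∎

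For the rest of this section $K$ is an admissible field. Let $\mathfrak m$ be the ideal generated by the even variables, and let $\mathfrak m_a$ be generated by the even variables in row $a$. Local cohomology has its ordinary meaning over $K[X,Y]$. By flat base change, $GL(V)\times GL(U)$ acts on $H^i_{\mathfrak m}(Z)$.

For a bounded complex $C$ of graded $S$-modules, write $\operatorname{reg}C\le c$ if
$$H^j(C\otimes^{\mathbf L}_SK)_t=0\quad\text{whenever } j+t>c.$$
This condition is preserved by extensions in the derived category. A quotient of $S$ by a set of variables has a linear resolution. In particular, if the cohomology of $C$ is finite-dimensional and $H^j(C)_t=0$ for $j+t>c$, then $\operatorname{reg}C\le c$.

Put $\delta=d-e$. Set $c_a=-\delta$ for an even row $a$, and $c_a=\delta$ for an odd row $a$.

**Proposition 2.2.** *Let $L\ge N+2$, and suppose that $m-d>L$ and $n-e>L$.*

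a) *$Z$ vanishes in degrees less than $N$, and $\operatorname{reg}Z\le N$.*

b) *For $i\le L$, every weight $\gamma$ of $H^i_{\mathfrak m_a}(Z)$ has $\gamma_a\le c_a$.*

c) *For $i\le L$, the module $H=H^i_{\mathfrak m}(Z)$ is finite-dimensional. If $H_t\neq0$, then $-1\le t\le-\delta^2$ and $i+t\le N$. Moreover $H_{-1}\cong E_{-1}$ and $H_0\cong V\otimes E_0$, where $E_{-1}$ and $E_0$ are representations of $GL(U)$ on which $GL(V)$ acts trivially.*

*Proof.* We fix $L$ and use induction on $d+e$. The hypotheses pass to the matrices $\Phi'$ of Lemma 2.1.

If $d+e=0$, then $S=K$ and $Z=V$, and the claims are clear. If $d+e>0$, then $H^i_{\mathfrak m}(S)=0$ for $i\le L+1$, so
$$H^i_{\mathfrak m}(Z)=H^{i-2}_{\mathfrak m}(M)\qquad(i\le L).\tag{3}$$
If $d+e=1$, then $M$ is the field $K$ in degree $-1$, and $Z$ is its second syzygy. The claims follow from (3) and the linear resolution of $K$.

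Now suppose that $d+e\ge2$. Let $\mathbb A=\operatorname{Spec}S$ and $\mathbb A^\circ=\mathbb A\setminus V(\mathfrak m)$, and put $P^i=H^i(\mathbb A^\circ,Z)$. Then $P^0=Z$ by (3), and $P^i=H^{i+1}_{\mathfrak m}(Z)$ for $i\ge1$.

*Step 1. The weights of $P^i$.* Fix a row $a$. Let $N_a$ be $N(d-1,e)=N-e-1$ if $a$ is even, and $N(d,e-1)=N-d-1$ if $a$ is odd. We show that for $i\le L$ every weight of $P^i$ satisfies
$$\gamma_a\le\max(c_a,\ |\gamma|-N_a).\tag{4}$$
With $T_a=V(\mathfrak m_a)\cap\mathbb A^\circ$, there is an exact sequence
$$H^i_{T_a}(\mathbb A^\circ,Z)\to P^i\to H^i(\mathbb A\setminus V(\mathfrak m_a),Z).$$

Let $z$ be an even variable in row $a$. By Lemma 2.1 and part a) for $Z'$, every weight of $Z[z^{-1}]$ has $|\gamma|-\gamma_a\ge N_a$. The Čech complex gives the same inequality for the right-hand term.

For the left-hand term we claim:
$$\text{for } i\le L, \text{ all weights of }H^i_{T_a}(\mathbb A^\circ,Z)\text{ have }\gamma_a\le c_a.\tag{5}$$
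The set $T_a$ is covered by the open sets $z\neq0$, where $z=z_{a'b}$ is an even variable with $a'\neq a$. Inverting such variables introduces no new values of $\gamma_a$. By the Čech spectral sequence it is therefore enough to bound the weights of $H^j_{\mathfrak m_a}(Z)[z^{-1}]$ for $j\le L$.

Apply Lemma 2.1 with $\Sigma=(z)$. Up to radical, $\mathfrak m_a$ becomes $(\mathfrak m'_a,z_{ab})$, and $z_{ab}$ is the only variable of $S''$ in row $a$. We use the Künneth formula and part b) for $Z'$, with its constant $c'_a$.

* If $a$ and $a'$ have the same parity, then $c'_a=c_a+1$ and $z_{ab}$ is even. The local cohomology of $K[z_{ab}]$ contributes at most $-1$ to $\gamma_a$.
* If they have opposite parity, then $c'_a=c_a-1$ and $z_{ab}$ is odd. It contributes at most $1$.

This proves (5), and hence (4).

*Step 2. The rank strata.* Let $C=\tau_{<L}R\Gamma(\mathbb A^\circ,Z)$. We prove the following.

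(i) $\operatorname{reg}C\le N$, and $P^L=0$.

(ii) For $j\le L$, each $P^j_t$ is finite-dimensional, and it is zero for $t<-1$. Its column weights are zero if $t=-1$, and are weights of $V$ if $t=0$.

(iii) If $j\le L$, $t\le-\delta^2$ and $P^j_t\neq0$, then $j+t\le N-1$.

For $r\le d$ and $s\le e$ with $(r,s)\neq(0,0)$, let $\Omega\subset\mathbb A$ be the open set where $\operatorname{rank}X\ge r$ and $\operatorname{rank}Y\ge s$. It is covered by the charts of Lemma 2.1. Let $O\subset\Omega$ be the closed subscheme defined on each chart by $\Phi'=0$. The sets $O$ stratify $\mathbb A^\circ$. Removing them in order of increasing $r+s$ exhibits $R\Gamma(\mathbb A^\circ,Z)$ as an iterated extension of the complexes $R\Gamma_O(\Omega,Z)$. This construction, and those below, respect weights and column weights.

Fix $(r,s)$, and put $d'=d-r$, $e'=e-s$, $\delta'=d'-e'$ and $N'=N(d',e')$. Let $\mathbb G$ be the Grassmannian of rank $(r|s)$ subbundles $\mathcal W$ of $U^*$. Its underlying variety is a product of two ordinary Grassmannians, of total dimension
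$$\nu=rd'+se'.$$
So coherent cohomology on $\mathbb G$ is finite-dimensional and vanishes above degree $\nu$.

Let $\mathbb T\subset\mathbb G\times\mathbb A$ be the total space of $\mathcal Hom(V,\mathcal W)$. Then $O$ is the open subscheme of $\mathbb T$ where $V\to\mathcal W$ is surjective. On $O$ there is an exact sequence of bundles
$$0\to\mathcal K\to V\otimes\mathcal O_O\to\mathcal W\to0.\tag{6}$$
Locally $\mathbb T$ is an affine superspace, and the complement of $O$ has codimension at least $\min(m-r,n-s)+1\ge L+2$. Hence, for every vector bundle $\mathcal F$ on $\mathbb T$,
$$H^j(\mathbb T,\mathcal F)=H^j(O,\mathcal F)\qquad(j\le L).\tag{7}$$

Next we identify the sheaf $\mathcal H^i_O(Z)$ for $i\le L$. On a chart it is $H\otimes S''$, where $H=H^i_{\mathfrak m'}(Z')$ is described by part c). In particular it vanishes unless $|\delta'|\le1$.

On the overlap of two charts, with Schur complements $\Phi'$ and $\Phi''$, compose the inclusion of one summand with the projection onto the other. This gives matrices $g,h$ with $g\Phi'=\Phi''h$, such that $h$ induces the identity of $Z$. Along $O$ they are the transition matrices of $U^*/\mathcal W$ and $\mathcal K$, so they are invertible near $O$. By naturality of local cohomology, the transition map of $\mathcal H^i_O(Z)$ is given by the action of $(h,g)$ on $H$.

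The submodule $H_0\subset H$ is stable under this action, and the variables of $S'$ kill both $H_0$ and $H/H_0=H_{-1}$. We therefore get an exact sequence
$$0\to\mathcal K\otimes\mathcal E_0\to\mathcal H^i_O(Z)\to\mathcal E_{-1}\to0.\tag{8}$$
Here $\mathcal E_t$ is the bundle associated with $U^*/\mathcal W$ and the representation $E_t$ of $GL(d'|e')$. It is pulled back from a bundle on $\mathbb G$ placed in degree $t$, and it vanishes unless $i+t\le N'$.

By (6), $\mathcal K\otimes\mathcal E_0[-i]$ is an extension of $V\otimes\mathcal E_0[-i]$ by $\mathcal W\otimes\mathcal E_0[-i-1]$, and $\mathcal W$ has degree $-1$. Combining this with (8), we see that $R\Gamma_O(\Omega,Z)$ is an iterated extension of complexes of two kinds:

* a complex with no cohomology in degrees $\le L$;
* complexes $R\Gamma(O,\mathcal F)[-i]$, where $\mathcal F$ is pulled back from a bundle on $\mathbb G$ of degree $t_0\in\{-1,0\}$, and $i\ge0$, $i+t_0\le N'$, $|\delta'|\le1$.

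By (7), the natural map from $D=R\Gamma(\mathbb T,\mathcal F)[-i]$ to a complex of the second kind is an isomorphism on $H^j$ for $j\le L$. We have
$$H^j(D)_t=H^{j-i}\big(\mathbb G,\ \mathcal F\otimes S_{t-t_0}(V\otimes\mathcal W^*)\big).\tag{9}$$

Put $\kappa=N-N'-\nu$. Since $r-s=\delta-\delta'$,
$$\kappa=r(1-\delta')+s(1+\delta')+rs=r+s+rs+\delta'^2-\delta\delta' .$$
The first expression gives $\kappa\ge0$. The second gives $\kappa\ge1$ if $|\delta|=1$, and $\kappa=r+s+rs+(r-s)^2\ge2$ if $\delta=0$. Thus
$$\kappa\ge\max(0,\,2-\delta^2).\tag{10}$$
If $H^j(D)\neq0$, then (9) gives
$$j\le i+\nu\le N+1-\kappa<L.\tag{11}$$

It follows that $H^L$ vanishes on all the pieces above. So $P^L=0$, and $\tau_{<L}$ carries each of our extensions to an extension. Consequently $C$ is an iterated extension of complexes $D$. Now (ii) follows from (9), and (iii) follows from (10) and (11).

Locally on $\mathbb G$, after a linear change of variables, $S(V\otimes\mathcal W^*)$ is the quotient of $\mathcal O_{\mathbb G}\otimes S$ by a set of variables. So the sheaf $\mathcal Tor_q^S(S(V\otimes\mathcal W^*),K)$ lives in degree $q$. By the hypercohomology spectral sequence, $H^j(D\otimes^{\mathbf L}_SK)_t\neq0$ implies $t=t_0+q$ and $j\le i+\nu-q$ for some $q$. Hence $\operatorname{reg}D\le N'+\nu\le N$, which proves (i).

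*Step 3. Degrees below $N$.* Suppose that $P^i_t\neq0$, with $i\le L$ and $t=N-1-j$ for some $j\ge0$. By (4), its weights satisfy
$$\gamma_a\le e-\min(j,d)\ \ (a\text{ even}),\qquad\gamma_b\le d-\min(j,e)\ \ (b\text{ odd}).\tag{12}$$
We show that $j\ge\max(d,e)$. By the parity shift we may assume $d\ge e$. Suppose that $j<d$, so that $t\ge de+e$.

If $j\ge e$, summing (12) gives $t\le d(e-j)+e(d-e)\le de-e^2$. This forces $e=0$. Then $0\le d-1-j=t\le-dj$ forces $d=1$, which we have excluded.

If $j<e$, fix the entries of a weight of $P^i_t$ in $j$ even rows and $j$ odd rows. The weight spaces with these entries form a nonzero representation of $GL(d-j|e-j)$. Lemma 1.2 applies to it with $u=e-j$ and $v=d-j$, because $K$ is admissible. We get
$$t\le uv+ju+jv=de-j^2,$$
again a contradiction.

So (12) says that $\gamma_a\le c_a$ for every row $a$. Since $\sum_ac_a=-\delta^2$, we have shown:
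$$\text{if } i\le L,\ t<N \text{ and } P^i_t\ne0,\text{ then } t\le-\delta^2\text{ and all weights of }P^i_t\text{ have }\gamma_a\le c_a.\tag{13}$$

*Step 4. Conclusion.* Let $C_{\ge N}\subset C$ be the subcomplex of elements of internal degree at least $N$, and let $C_{<N}$ be the quotient. By (13), (ii) and (iii), we have $\operatorname{reg}C_{<N}\le N-1$. Together with (i), this gives $\operatorname{reg}C_{\ge N}\le N$.

Let $H^j$ be the last nonzero cohomology module of $C_{\ge N}$, if there is one. Then
$$H^j\otimes_SK=H^j(C_{\ge N}\otimes^{\mathbf L}_SK)$$
is nonzero in some degree $t\ge N$. Since $j+t\le N$, we get $j\le0$. Hence $C_{\ge N}\simeq Z_{\ge N}$.

By (13), $Z_{<N}$ lives in degree 0. But $\Phi$ is injective on $V$, so $Z_{<N}=0$. This proves a).

We have also shown that $P^j=H^{j+1}_{\mathfrak m}(Z)$ lives in degrees less than $N$ for $1\le j\le L$. So (13), (ii) and (iii) give the finiteness and the numerical claims of c). A representation of $GL(V)$ whose weights are all zero is trivial. On a representation whose weights are all weights of $V$, the operators $E_{bb'}$ multiply as matrix units, so it has the form $V\otimes E_0$. This completes c).

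Finally, b) follows from (13), (5) and the exact sequence
$$H^i_{\mathfrak m}(Z)\to H^i_{\mathfrak m_a}(Z)\to H^i_{T_a}(\mathbb A^\circ,Z).\qquad∎$$

## 3. Proof of Theorem 1a.

The definition shows that $F_{s,t}$ commutes with base change, and that $F_{s,t}(g\phi h)\subset F_{s,t}(\phi)$. Let $\psi$ be a matrix with $s+1$ even columns, all lying in the image of $\phi$. Then $\zeta_{s,t}$, evaluated on any $s$ even rows and $t$ odd rows of $\psi$, lies in $F_{s,t}(\phi)$.

It is enough to prove the inclusions for elements of this last kind, over all rings. To see this, adjoin to $R$ the entries of $h$ and of a generic square matrix $g$, and call the result $R'$. Let $\Delta$ be the product of the determinants of the two diagonal blocks of $g$. It has leading coefficient $\pm1$, so it is a nonzerodivisor on $Q\otimes_RR'$ for every $R$-module $Q$. We apply this to $Q=\operatorname{coker}\phi$ and to the quotients of $R$ by the ideals $F_{s,t}(\phi)$. Thus we may invert $\Delta$ and replace $\phi$ by $g\phi$. The polynomials $\zeta'$ are handled by the parity shift.

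*The inclusion $F(\phi)\subset\mathfrak a$.* This is essentially the computation of Eisenbud and Weyman. Let $\psi=\binom XB$ have $d+1$ columns. With $w_i$ the even and $w'_j$ the odd generators of the cokernel, we have
$$\sum_iw_ix_{ik}+\sum_jw'_jb_{jk}=0\qquad(1\le k\le d+1).$$
Let $\beta=\prod b_{jk}$. Let $\Delta_1,\dots,\Delta_{d+1}$ be the signed maximal minors of $X$, so that $\zeta_{d,e}=\pm\beta\Delta_{d+1}$.

Multiplying the relations by $\beta$ and applying Cramer's rule gives $w_i\zeta_{d,e}=0$. Combining the relations with coefficients $\Delta_k$ gives $\sum_{j,k}w'_jb_{jk}\Delta_k=0$. Multiplying this by all the entries of $B$ except $b_{j,d+1}$ gives $w'_j\zeta_{d,e}=0$.

*The other inclusions.* Let $\zeta$ be the value of $\zeta_{s,t}$ on the even rows $I$ and the odd rows $J$ of $\psi$. Below, the $f_k$ are homogeneous elements of $\mathfrak a$, and the $\theta_k$ are new variables whose parities make the columns even.

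If $s<d$, choose an even row $a\notin I$. Insert in $\psi$, as its first column, the vector
$$w_af_0\theta_0+\sum_{j\in J}w'_jf_j\theta_j ,$$
which lies in the image of $\phi$. The value of $\zeta_{s+1,t}$ on the rows $a,I,J$ is $\pm\zeta\, f_0\theta_0\prod_{j\in J}f_j\theta_j$. Taking the coefficient of the product of the $\theta$'s gives $\mathfrak a^{t+1}\zeta\subset F_{s+1,t}(\phi)$.

If $t<e$, choose an odd row $b\notin J$, and add $w'_bf_k\theta_k$ to the $k$-th column of $\psi$ for each $k$. The value of $\zeta_{s,t+1}$ on the rows $I,J,b$ is $\pm\zeta\prod_{k=1}^{s+1}(\psi_{bk}+f_k\theta_k)$. Taking the coefficient of $\prod\theta_k$ gives $\mathfrak a^{s+1}\zeta\subset F_{s,t+1}(\phi)$.

Passing from $(0,0)$ to $(0,e)$ and then to $(d,e)$ uses $e+d(e+1)=N$ factors. Hence $\mathfrak a^N\subset F(\phi)$. ∎

## 4. Proofs of Theorem 2 and Theorem 1b.

Let $K_0=\mathbb Z$ if $de=0$, and $K_0=\mathbb Z[1/(d+e)!]$ otherwise. The admissible rings are the $K_0$-algebras. Write $\mathfrak a_K=\operatorname{ann}M_K$.

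**Lemma 4.1.** *Let $\Phi^+$ be obtained by adding a generic even column $(u_a)$ to $\Phi$. Let $Z^+_1$ be the part of $\ker\Phi^+$ of column weight 1 in the new column. Over any $K$ there is an exact sequence*
$$0\to Z\otimes U\to Z_1^+\to\mathfrak a_K\to0,$$
*in which the last map takes the coordinate of the new column.*

*Proof.* An element of the source with this column weight has the form $(\sum_av_au_a,\,f)$, with $v_a\in V\otimes S$ and $f\in S$. For $f$ homogeneous, it lies in the kernel exactly when $\Phi(v_a)=\pm w_af$ for all $a$, with signs determined by the parities. ∎

**Proposition 4.2.** *The $K_0$-modules $M_{K_0}$ and $S_{K_0}/\mathfrak a_{K_0}$ are free. For admissible $K$ we have $Z_K=Z_{K_0}\otimes K$ and $\mathfrak a_K=\mathfrak a_{K_0}\otimes K$.*

*Proof.* We show by induction on $d+e$ that the ℤ-torsion submodule $T\subset M_{K_0}$ is zero. We may assume that $d+e>0$ and that $V$ is large.

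By Lemma 2.1 and induction, $T$ is killed by a power of $\mathfrak m$. Let $p$ be a prime that is not a unit in $K_0$. Since $M_{K_0}/T$ is flat, $T/pT$ embeds in $H^0_{\mathfrak m}(M_{\mathbb F_p})$. By (3) and Proposition 2.2c, this module lives in degrees $\le0$. In those degrees $M_{K_0}$ is free, because $V\to U^*\otimes V\otimes U$ is split injective. Hence $T=0$.

So $M_{K_0}$ is free in each degree. The same holds for $S_{K_0}/\mathfrak a_{K_0}$, which embeds in a sum of copies of $M_{K_0}$. It follows that $Z$ commutes with base change. The same is then true of $Z_1^+$, and hence of $\mathfrak a$ by Lemma 4.1. ∎

*Proof of Theorem 2.* Proposition 2.2a gives the linear resolution of $Z$ for large $V$, hence for all $V$.

Let $\mathbf G$ be the minimal resolution of $\ker\Phi^+$. Let $\mathbf G^0$ and $\mathbf G^1$ be its parts of column weight 0 and 1 in the new column. They are $S$-free resolutions of $Z$ and $Z_1^+$. By Lemma 4.1, the quotient $\mathbf G^1/(\mathbf G^0\otimes U)$ resolves $\mathfrak a_K$. Its $q$-th term is free and is generated in degree $N+q$.

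The Betti numbers of a linear resolution are determined by the Hilbert series. By Proposition 4.2, the Hilbert series do not depend on the field. ∎

*Proof of Theorem 1b.* By Theorem 1a we have $F(\Phi)\subset\mathfrak a_K$. By Proposition 4.2 and Nakayama's lemma over $K_0$, it is enough to prove equality when $K$ is a field. By Theorem 2 we must then show that
$$Q=(\mathfrak a_K)_N/F(\Phi)_N$$
is zero. It is a representation of $GL(U)$. By Proposition 4.2, (2) and (1), the character of $(\mathfrak a_K)_N$ is
$$\dim S_\Lambda V\cdot\prod_ax_a\prod_by_b\prod_{a,b}(x_a+y_b),\tag{14}$$
where the dimension is taken in characteristic 0.

Suppose that $Q\neq0$. We first show that, after a parity shift if necessary, $Q$ has the weight
$$\omega=(1^d\,|\,(d+1)^e).$$
If $de=0$ we arrange that $d=0$, and then $\omega$ is the only weight in (14).

Suppose that $de\ne0$. The weights in (14) satisfy $1\le\gamma_a\le e+1$ for even $a$ and $1\le\gamma_b\le d+1$ for odd $b$. Since $N>de$, Lemma 1.2 with $(u,v)=(e,d)$ shows that some weight of $Q$ attains one of these upper bounds. After a parity shift we may assume that $\gamma_b=d+1$ for an odd $b$.

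The weight spaces of $Q$ with $\gamma_b=d+1$ form a nonzero representation of $GL(d|e-1)$. Its weights occur in the product (14) for $(d,e-1)$. So they satisfy
$$1\le\gamma_a\le e,\qquad 1\le\gamma_{b'}\le d+1,\qquad \gamma_a+\gamma_{b'}\le d+e .$$
Lemma 1.1 applies, and these bounds force $\gamma^*=(1^d|(d+1)^{e-1})$. Thus $Q_\omega\neq0$.

By (14), the weight $\omega$ has multiplicity $\dim S_\Lambda V$ in $(\mathfrak a_K)_N$. We reach a contradiction by exhibiting that many independent coefficients of $\zeta_{d,e}(\Phi h)$, all of which have weight $\omega$. This is the usual triangularity argument for tableaux, as in Akin, Buchsbaum and Weyman [1982].

Number the columns of $\Phi$ by $1,\dots,m+n$, the even rows by $1,\dots,d$ and the odd rows by $d+1,\dots,d+e$. Expanding gives
$$\zeta_{d,e}(\Phi h)=\sum_T\pm z^Th^T ,$$
where $T$ runs over all fillings of the diagram $\Lambda$ by column indices, $h^T=\prod_{k,j} h_{T(k,j),k}$, and
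$$z^T=\prod_{j\le e}\ \prod_{k\le d+1}z_{d+j,T(k,j)}\cdot\sum_{\sigma}\operatorname{sgn}(\sigma)\prod_{k\le d}z_{\sigma(k),T(k,e+1)} .$$
Up to sign, $h^T$ depends only on the contents of the rows of $T$, and $z^T$ depends only on the contents of its columns. Fillings with different column contents give elements $z^T$ with no monomial in common.

If $T$ is semistandard, then $h^T\neq0$. Also $z^T\neq0$, because $d!\neq0$ in $K$. The coefficient of $h^T$ is $\sum\pm z^{T'}$, summed over the distinct fillings $T'$ obtained by rearranging the rows of $T$ within themselves.

The number $\sum_{k,j}j\,T'(k,j)$ depends only on the column contents of $T'$. Among these rearrangements it attains its maximum only at $T'=T$. Distinct semistandard tableaux have distinct column contents. So the coefficients of the $h^T$, for $T$ semistandard, are linearly independent. There are $\dim S_\Lambda V$ of them, and hence $Q_\omega=0$. ∎

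## 5. Proof of Theorem 1c.

Let $K$ be any field, let $de\neq0$, and suppose first that $(m,n)=(d,e)$. Put
$$\xi=\det X,\quad\eta=\det Y,\quad\xi'=\det(X-AY^{-1}B),\quad\eta'=\det(Y-BX^{-1}A).$$
The two standard formulas for the Berezinian, $\xi'/\eta=\xi/\eta'$, give $\xi'\eta'=\xi\eta$.

**Proposition 5.1.** *In the square case,*
$$\operatorname{ann}M=\eta'S[\xi^{-1}]\ \cap\ \xi'S[\eta^{-1}].$$
*If $\operatorname{char}K=p$ and $0<k<p$, this ideal contains $\Theta_k=\xi^{p-k}\eta'^{\,k}$.*

*Proof.* The ring $S$ is free over $K[X,Y]$, and $\xi,\eta$ are coprime. So $S[\xi^{-1}]\cap S[\eta^{-1}]=S$. The matrix $\Phi$ is invertible over $S[\xi^{-1},\eta^{-1}]$, and $f$ kills $M$ exactly when $f\Phi^{-1}$ has entries in $S$. Hence $\operatorname{ann}M$ is the intersection of the annihilators of $M[\xi^{-1}]$ and $M[\eta^{-1}]$. By Lemma 2.1 and the classical Fitting Lemma, these are generated by $\eta'$ and $\xi'$.

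The difference $\xi'-\xi$ is a sum of even terms of square zero. In characteristic $p$ this gives $\xi'^{\,p}=\xi^p$. Therefore
$$\Theta_k=\xi^{p-k}\eta'^{\,k}=\xi'^{\,p-k}\eta^k,$$
and this element lies in both ideals. ∎

*Completion of the proof of Theorem 1c.* Let $p=\operatorname{char}K\le d+e$, and let $m\ge d$, $n\ge e$. Choose $1\le d'\le d$ and $1\le e'\le e$ with $d'+e'=p$. Form $\Theta=\Theta_{d'}$ from the first $d$ even and the first $e$ odd columns of $\Phi$. It kills the cokernel of this submatrix, and hence it kills $M$.

Define a linear map $\ell:S_{\mathbb Z}\to\mathbb Z$ in three stages:

1. Specialize $\Phi$ to $(\Phi'\oplus\mathrm{id},\,0)$, where $\Phi'$ is generic of size $(d'|e')\times(d'|e')$, with diagonal blocks $X'$ and $Y'$.
2. Set the odd variables equal to zero.
3. Apply $\det(\partial/\partial X')^{e'}\det(\partial/\partial Y')^{d'}$ and evaluate at the origin.

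The first two stages send $\Theta$ to $(\det X')^{e'}(\det Y')^{d'}$. Cayley's identity reads
$$\det(\partial/\partial X')(\det X')^s=s(s+1)\cdots(s+d'-1)(\det X')^{s-1}.$$
So $(\ell\otimes K)(\Theta)$ is a product of positive integers less than $p$, and it is nonzero.

It remains to show that $\ell\otimes\mathbb Q$ kills $\operatorname{ann}M_{\mathbb Q}$. The first stage carries this ideal into $\operatorname{ann}\operatorname{coker}\Phi'_{\mathbb Q}$. Under $GL_{d'}\times GL_{e'}$ acting on the rows, the other two stages kill every isotypic component except that of $\det^{e'}\otimes\det^{d'}$.

By (2) and (1), the character of $\operatorname{ann}\operatorname{coker}\Phi'_{\mathbb Q}$ is a sum of terms $s_\alpha(x)s_\beta(y)\prod(x_a+y_b)$ with $\alpha_{d'}\ge1$ and $\beta_{e'}\ge1$. The dual Cauchy formula gives
$$\prod(x_a+y_b)=\sum_{\mu\subset(e'^{\,d'})}s_\mu(x)s_{\tilde\mu}(y),\qquad\tilde\mu=(d'-\mu'_{e'},\dots,d'-\mu'_1).$$
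For each $\mu$, either $\mu_1=e'$ or $\tilde\mu_1=d'$. In the first case every constituent of $s_\alpha s_\mu$ has first part greater than $e'$. In the second case every constituent of $s_\beta s_{\tilde\mu}$ has first part greater than $d'$. So $\det^{e'}\otimes\det^{d'}$ does not occur.

Thus $\Theta$ is not in the ideal generated by $S_{\mathbb Z}\cap\operatorname{ann}M_{\mathbb Q}$. That ideal contains $F(\Phi)$, by Theorem 1a. ∎

## 6. The resolution of the generic module.

For partitions $\alpha$ and $\beta$, set
$$\mu(\alpha,\beta)=(e+1+\alpha_1,\dots,e+1+\alpha_{d+1},\ \beta'),$$
$$\lambda(\alpha,\beta)=(e+1+\beta_1,\dots,e+1+\beta_d,\ e,\ \alpha').$$

**Theorem 6.1.** *Let $d+e>0$. In characteristic 0 the minimal equivariant resolution of $\operatorname{coker}\Phi$ has terms $\mathbf F_0=U^*\otimes S$, $\mathbf F_1=V\otimes S$ and*
$$\mathbf F_{i+2}=\bigoplus_{|\alpha|+|\beta|=i}S_{\mu(\alpha,\beta)}V\otimes S_{\lambda(\alpha,\beta)}U\otimes S ,$$
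*where $\alpha$ has at most $\min(d+1,e)$ parts and $\beta$ has at most $\min(d,e+1)$ parts. The second differential has degree $N$, and all the others are linear. Over every admissible field the minimal resolution has the same degrees and the same characters.*

This is the resolution predicted in Conjecture 4.1 of Eisenbud and Weyman [2002], after conjugating the partitions and correcting the middle parts and the range of summation. As printed there, the complex would stop at $\mathbf F_2$ when $e=0$. For $e=n=0$ ours is the Buchsbaum–Rim complex.

*Proof.* By Theorem 2 and Proposition 4.2, it is enough to compute $\operatorname{ch}Z/\operatorname{ch}S$ in characteristic 0.

The module $V\otimes S$ is the sum of the representations $S_\mu V\otimes S_\lambda U$, where $\mu$ is $\lambda$ with one box added. If $S_\mu U=0$, then $S_\mu V$ does not occur in $U^*\otimes S$, so $\Phi$ kills this summand. If $S_\mu U\neq0$, then $\Phi$ is injective on it. Indeed, $\Phi$ is adjoint to the multiplication $V\otimes U\otimes S\to S$, and the summand of $S$ indexed by $\lambda$ generates the one indexed by $\mu$.

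Hence $\operatorname{ch}Z$ is the value on $(V,U)$ of $\partial I$, where
$$I=\sum_{\mu\supset((e+1)^{d+1})}s_\mu\otimes s_\mu ,$$
and $\partial$ is the derivation of the second factor that removes one box in all possible ways.

Raicu and Weyman [2014, Theorem 3.1] resolve the ideal with character $I$ in the commutative case. The Euler characteristic of their resolution gives the identity of symmetric functions
$$I=\Big(\sum_\mu s_\mu\otimes s_\mu\Big)\cdot\chi,\qquad \chi=\sum_{q\ge0}(-1)^q\binom{q+\min(d,e)}{q}h_{d+1+q,\,e+1+q}.$$
Here
$$h_{r,s}=\sum_{\alpha,\beta}(-1)^{|\alpha|+|\beta|}\,s_{(s+\alpha_1,\dots,s+\alpha_r,\beta')}\otimes s_{(s+\beta_1,\dots,s+\beta_r,\alpha')},$$
summed over $\alpha$ and $\beta$ with at most $\min(r,s)$ parts.

Every partition in $\chi$ contains the box $(d+1,e+1)$, so $\chi$ vanishes on $(V,U)$. By the Leibniz rule, $\operatorname{ch}Z/\operatorname{ch}S$ is the value of $\partial\chi$. A term of $\partial\chi$ survives only if the box removed is $(d+1,e+1)$. That box is removable exactly when $q=0$, $\beta_{d+1}=0$ and $\alpha_{e+1}=0$. The surviving terms are those in the statement. ∎
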